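# Recovering a group from the division ring of its group algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the Hughes-free division ring of a locally indicable group $G$ over a field $k$. We prove that $D\otimes_k D$ is faithfully flat over $kG$, so that the Hochschild cohomology of $D$ is the cohomology of $G$. We deduce that free groups, and fundamental groups of closed orientable negatively curved manifolds, are determined among orderable groups by their Malcev–Neumann division rings. We also prove that the division ring determines every torsion-free locally nilpotent group, in every characteristic. The abelian case settles a problem of Lin and Wang.

## 1. Introduction

Let $k$ be a field and let $G$ be *orderable*, meaning that it has a bi-invariant total order. The series $\sum a_gg$ with well-ordered support form the Malcev–Neumann division ring $k((G))$ [Ne]. Let $k(G)$ be the division subring generated by $kG$. It does not depend on the order [Hu]. For abelian or locally nilpotent $G$ it is the classical ring of fractions of $kG$. For free $G$ it is the free skew field [Le].

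Does $k(G)$ determine $G$? The best previous results I know are the following.

- Farkas, Schofield, Snider and Stafford [FSSS] proved that it does for finitely generated torsion-free nilpotent groups. They also showed that the analogous statement fails for torsion-free supersolvable groups.
- Lin and Wang [LW1], answering a question of Rickard, proved that $\mathbb Q(G)$ determines a torsion-free abelian group $G$. They left positive characteristic open.
- Lin and Wang [LW2] then treated torsion-free nilpotent and hypercentral groups of any cardinality, in characteristic zero. Their method needs $kG$ to be an Ore domain and every nontrivial normal subgroup to meet the centre.

Our main theorem covers positive characteristic, as well as groups with trivial centre and groups for which the Ore condition fails.

**Theorem A.** *Let $k$ be a field, and let $G,H$ be orderable groups with $k(G)\cong k(H)$ as $k$-algebras. Then $G\cong H$ in each of the following cases:*

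*(a) $G$ is free;*

*(b) $G$ is locally nilpotent;*

*(c) $G/Z(G)$ is the fundamental group of a closed orientable manifold of dimension at least $2$ and negative sectional curvature;*

*(d) $\operatorname{char}k=0$, and $G/Z(G)$ is Hopfian and is the fundamental group of a closed orientable aspherical manifold.*

Nothing is assumed about $H$ beyond orderability. Part (a) says that $k(H)$ is a free skew field only if $H$ is free. Part (c) is an analogue of Mostow rigidity. It applies to closed orientable surfaces of genus at least $2$. It also applies to a finite cover of every closed hyperbolic $3$-manifold, since these groups virtually embed in right-angled Artin groups [Ag], which are orderable. Part (b), applied to Rickard's group [Ri], gives in every characteristic a field $F$ with $F\cong F(x,y)$ and $F\not\cong F(x)$.

I do not know whether $k(G)$ determines every orderable group. However, it always determines the main homological invariants. The *Hochschild dimension* of a $k$-algebra $D$ is its projective dimension over $D\otimes_kD^{\rm op}$.

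**Theorem B.** *For every orderable group $G$, the Hochschild dimension of $k(G)$ equals $\operatorname{cd}_kG$. Moreover, $k(G)$ determines whether $G$ is of type $FP_n$ over $k$, and whether $G$ is an $n$-dimensional Poincaré duality group over $k$.*

These results rest on two structure theorems. The first concerns Hughes-free division rings of locally indicable groups. These include the rings $k(G)$, and they exist for all locally indicable groups over subfields of $\mathbb C$ [JL]. For a bimodule $M$, write $M_{\rm ad}$ for $M$ with $G$ acting by conjugation.

**Theorem C.** *Let $G$ be locally indicable, and let $D$ be a Hughes-free division ring of a twisted group algebra $k*G$. Then $D\otimes_kD$, with the action $(a\otimes b)g=ag\otimes g^{-1}b$, is a faithfully flat $kG$-module. Consequently $\operatorname{Tor}_i^{k*G}(D,D)=0$ for $i>0$, and for every $D$-bimodule $M$,*
$$HH^*(D,M)\cong H^*(G,M_{\rm ad}),\qquad HH_*(D,M)\cong H_*(G,M_{\rm ad}).$$

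The vanishing of Tor was known in special cases, such as free-by-cyclic groups (see [HL]).

**Theorem D.** *Let $k$ be any field, and let $L=k(A)=k(B)$ with $A,B$ torsion-free abelian. Then $A$ and $B$ have a common direct complement in $L^\times/k^\times$.*

**Sources of ideas.** Induction on the complexity of rational expressions goes back to Hughes [Hu] and was developed in [DHS, Grä]. Here it is applied to chains in a complex. Leading-term homomorphisms are used in [FSSS, LW2]. The comparison of dimensions modulo a prime by transcendence degree, used in Lemma 4.2, also appears in [LW2]. Lemma 4.1 is in the spirit of [HM].

## 2. Flatness

In Sections 2 and 3, $k*G$ is a twisted group algebra with $k$ central. A *monomial over* $g$ is a nonzero scalar multiple of the basis element indexed by $g$. We also write $g$ for such a monomial. Unadorned tensor products are over $k$, and $k$ acts centrally on bimodules.

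Let $D$ be as in Theorem C. For $S\le G$, let $D_S$ be the division subring generated by $k*S$, so $D_G=D$. We use only two facts. Every nontrivial finitely generated subgroup of $G$ maps onto $\mathbb Z$, and
$$\text{the sum }\sum_{Sg\in S\backslash G}D_S\,g\text{ is direct for every }S\le G.\tag{1}$$
For Malcev–Neumann division rings, (1) is clear from supports. In general it is [Grä, Corollary 8.3].

### 2.1 Expressions

An *expression over $S$* is a formula built from monomials over elements of $S$ by binary sums, binary products and inverses, in which every subformula has nonzero value in $D$. Every element of $D_S^\times$ is the value of one.

To an expression $e$ attach a finite nonempty set $F(e)\subseteq G$ and an ordinal $c(e)$, as follows.

| expression | $F$ | $c$ |
|---|---|---|
| monomial over $g$ | $\{g\}$ | $1$ |
| $e+f$ | $F(e)\cup F(f)$ | $c(e)+c(f)$ |
| $ef$ | $F(e)F(f)$ | $c(e)c(f)$ |
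| $e^{-1}$ | $F(e)^{-1}$ | $\omega^{\omega^{c(e)}}$ |

Sums and products of ordinals are always the natural (Hessenberg) ones. They are commutative, associative and distributive. They are strictly increasing in each argument, apart from multiplication by $0$. The ordinals below $\omega^{\omega^\gamma}$ are closed under both operations.

Let $c_S(a)$ be the least $c(e)$ among expressions $e$ over $S$ with value $a$, and put $c_S(0)=0$.

**Lemma 2.1.** *Let $e$ have value $a$, and let $u,w$ be monomials with $F(e)\subseteq uSw$. Then $u^{-1}aw^{-1}$ is the value of an expression $e'$ over $S$ with $c(e')=c(e)$ and $F(e')=u^{-1}F(e)w^{-1}$.*

*Proof.* Induct on the formula. Monomials and sums are immediate. If $e=f^{-1}$, then $F(f)\subseteq w^{-1}Su^{-1}$, and we apply induction to $f$. If $e=ff'$, choose $y\in F(f')$ and put $v=wy^{-1}$. Then $F(f)\subseteq uSv$ and $F(f')\subseteq v^{-1}Sw$, and we apply induction to both factors. ∎

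Let $\phi:S\to\mathbb Z$ be surjective with kernel $N$, and let $\phi(t)=1$. By (1), $R=\bigoplus_mD_Nt^m$ is a skew Laurent polynomial ring. It is an Ore domain with division ring of fractions $D_S$. So each $a\in D_S$ has a Laurent expansion $a=\sum_{m\ge m_0}a_m$, with *components* $a_m\in D_Nt^m$. Call $a\neq0$ *homogeneous* if it has only one nonzero component. By Lemma 2.1, if $\phi$ is constant on $F(e)$, then the value of $e$ is homogeneous of that degree.

**Lemma 2.2.** *Let $e$ be an expression over $S$ with value $a$.*

*(i) $\sum_{m\in I}c_S(a_m)\le c(e)$ for every finite $I\subseteq\mathbb Z$.*

*(ii) If $\phi$ is not constant on $F(e)$, then $c_S(a_m)<c(e)$ for all $m$.*

*Proof.* (i) Induct on the formula. Monomials and sums are clear, and products follow from distributivity.

Let $e=f^{-1}$, where $f$ has value $b$. If $b$ is homogeneous, so is $a$, and there is nothing to prove. Otherwise (i) for $f$ gives $c_S(b_m)<c(f)$ for all $m$. Let $b_r$ be the lowest nonzero component. Then $c_S(b_r^{-1})<c(e)$ and all $c_S(b_m)<c(e)$. By the geometric series, each $a_m$ is a finite signed sum of products of $b_r^{-1}$ and components of $b$. The ordinals below $c(e)$ are closed under sums and products, so (i) follows.

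(ii) If $a$ is not homogeneous, this follows from (i). Suppose $a$ is homogeneous, and induct again.

If $e=f+f'$, then $\phi$ is nonconstant on $F(f)$ or on $F(f')$. Otherwise $a$ would be a sum of two homogeneous elements of different degrees. Now $a$ is the sum of one component of each summand, and the claim follows from (i) and induction.

If $e=ff'$, then again $\phi$ is nonconstant on $F(f)$ or on $F(f')$. Here $a$ is the product of the lowest components of the two factors, and we conclude in the same way.

If $e=f^{-1}$, induction gives $c_S(a^{-1})<c(f)$, so $c_S(a)<c(e)$. ∎

### 2.2 Descent for chains

For a left $kS$-module $V$, define a $D_S$-bimodule
$$T_S(V)=(D_S\otimes V\otimes D_S)\big/\langle a\otimes sx\otimes b-as\otimes x\otimes s^{-1}b\rangle .$$
Write $T=T_G$. Thus $T(V)=(D\otimes D)\otimes_{kG}V$.

Let $S\le P\le G$, and let $C$ be a free $kP$-module. Then
$$T_S(C)\to T_P(C)\text{ is injective, and }T_S(C)\cap T_S(C)w=0\text{ for }w\in P\setminus S.\tag{2}$$
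Indeed, for $C=kP$ the map is $\bigoplus_{Sg}D_Sg\otimes g^{-1}D_S\to D_P\otimes D_P$, and both claims follow from (1).

Given $\phi:S\to\mathbb Z$ as above and $z=\sum_ja_j\otimes x_j\otimes b_j\in T_S(C)$, put
$$z_m=\sum_j\sum_{p+q=m}a_{j,p}\otimes x_j\otimes b_{j,q}\in T_S(C).$$
This sum is finite. The operation respects the defining relations and commutes with maps induced by module homomorphisms. Moreover,
$$z\text{ lies in the }D_S\text{-subbimodule generated by the }z_m.\tag{3}$$
To see this, use the Ore conditions to choose nonzero $r,r'\in R$ with all $ra_j$ and $b_jr'$ in $R$. Then $rzr'$ is the sum of finitely many of its components. Each of these is a finite sum of terms $r_pz_mr'_q$. Multiplying by $r^{-1}$ and $r'^{-1}$ gives (3).

For $z\in T_P(C)$, let $c_P(z)$ be the minimum of $\sum_jc_P(a_j)c_P(b_j)$ over all representations $z=\sum_ja_j\otimes x_j\otimes b_j$.

**Lemma 2.3.** *Let $C$ be a free $kP$-module and $0\ne z\in T_P(C)$. There are $w\in P$ and $S\le P$ such that $z'=zw$ lies in $T_S(C)$ and one of the following holds:*

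- *$S=1$;*
- *there is a surjection $\phi:S\to\mathbb Z$ for which $c_S(z'_m)<c_P(z)$ for all $m$.*

*Proof.* Choose a representation attaining $c_P(z)$, and minimal expressions $e_j,f_j$ for $a_j,b_j$. Multiplying an expression by a monomial does not change $c$. Using the relation $a\otimes x\otimes b=ag^{-1}\otimes gx\otimes gb$, arrange that $1\in F(e_j)$ for all $j$. Replacing $z$ by a suitable $z'=zw$, arrange also that $1\in F(f_1)$.

Let $S$ be generated by all the $F(e_j)$ and $F(f_j)$. By Lemma 2.1 we may take the expressions to be over $S$, so $z'\in T_S(C)$. Suppose $S\ne1$, and choose a surjection $\phi:S\to\mathbb Z$. Lemma 2.2(i) gives
$$\sum_{p+q=m}c_S(a_{j,p})\,c_S(b_{j,q})\le c(e_j)c(f_j).\tag{4}$$

Suppose $\phi$ is nonconstant on $F(e_j)$ or $F(f_j)$ for some $j$. We claim that (4) is strict for that $j$. If the left side has at most one nonzero term, this follows from Lemma 2.2(ii). If it has nonzero terms indexed by $(p,q)\ne(p',q')$, then (4) remains true after adding the nonzero cross term $c_S(a_{j,p})c_S(b_{j,q'})$ to the left side. This proves the claim, and summing over $j$ proves the lemma in this case.

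Otherwise every $a_j$ and $b_j$ is homogeneous. All the $a_j$ have degree $0$, and so does $b_1$. Since $\phi\neq0$, some $b_j$ has nonzero degree. So each $z'_m$ is a proper subsum of the chosen representation, and the inequality is again strict. ∎

### 2.3 Proof of Theorem C

*Flatness.* Let $C''\to C\to C'$ be an exact sequence of free $kG$-modules. We show that every cycle $z\in T_P(C)$ is the boundary of an element of $T_P(C'')$. We induct on $c_P(z)$, simultaneously for all subgroups $P$.

Let $z\neq0$, and take $z'$ and $S$ from Lemma 2.3. By (2), $z'$ is a cycle in $T_S(C)$. If $S=1$, it is a boundary, because $T_1$ is the identity functor. Otherwise each $z'_m$ is a cycle, hence a boundary in $T_S(C)$ by induction. Boundaries form a subbimodule, so $z'$ is a boundary by (3). Hence so is $z$.

Taking $P=G$ and applying this to free resolutions shows that $D\otimes D$ is flat.

*Faithfulness.* We show that $x\mapsto1\otimes x\otimes1$ embeds every module $V$ in $T(V)$. Write $V$ as the cokernel of a map $\partial:C\to C'$ of free modules. It suffices to prove the following: if $z\in T_P(C)$ and $\partial z=1\otimes y\otimes u$, where $0\ne y\in C'$ and $u$ is a monomial, then $y\in\partial C$.

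Induct on $c_P(z)$ and apply Lemma 2.3. We get $\partial z'=1\otimes y\otimes uw\in T_S(C')$, so $uw\in S$ by (2). If $S=1$, we are done. Otherwise $\partial z'_m=1\otimes y\otimes uw$ for $m=\phi(uw)$, and induction applies.

*Consequences.* We have $T(k)=D\otimes_{k*G}D=D$, because the elements $a$ with $a\otimes1=1\otimes a$ form a division subring containing $k*G$. Also $T(kG)=D\otimes D$. So $T$ takes a free resolution $C_*$ of $k$ to a free bimodule resolution of $D$. The identities
$$\operatorname{Hom}_{D\otimes D^{\rm op}}(T(C_*),M)=\operatorname{Hom}_{kG}(C_*,M_{\rm ad}),\qquad M\otimes_{D\otimes D^{\rm op}}T(C_*)=M_{\rm ad}\otimes_{kG}C_*$$
give the Hochschild statements. Finally, $T(C_*)=D\otimes_{k*G}(C_*\otimes D)$ computes $\operatorname{Tor}^{k*G}_*(D,D)$. ∎

Suppose $G$ is of type $FP$ over $k$, and let $C_*$ be a finite projective resolution of $k$. Interchanging the tensor factors identifies $\operatorname{Hom}_{kG}(C_i,(D\otimes D)_{\rm ad})$ with $T(C_i^*)$. Here the right module $C_i^*=\operatorname{Hom}_{kG}(C_i,kG)$ is made a left module by inversion. Since $T$ is exact, we obtain bimodule isomorphisms
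$$HH^i(D,D\otimes D)\cong T\big(H^i(G,kG)\big).\tag{5}$$
The left side carries the inner bimodule structure and depends only on the algebra $D$. By faithfulness, $D$ therefore has Hochschild dimension $\operatorname{cd}_kG$ for every locally indicable $G$ of type $FP$.

## 3. Homological invariants and free groups

Now let $G$ be ordered, and let $D$ be generated by $k*G$ inside its Malcev–Neumann series ring. Orderable groups are locally indicable, so Section 2 applies. We use Neumann's lemma [Ne]: a product of finitely many well-ordered subsets of $G$ is well-ordered, and each of its elements has only finitely many factorizations.

**Lemma 3.1.** *Every $kG$-module $V$ is a direct summand of $T(V)_{\rm ad}$, naturally in $V$. The right $D$-dimension of $T(V)$ is at least $\dim_kV$.*

*Proof.* Let $V((G))$ consist of the series $\sum x_gg$, with $x_g\in V$, that have well-ordered support. The rules $h(xg)=(hx)(hg)$ and $(xg)h=x(gh)$ make it a bimodule over the series ring. Consider the $G$-maps
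$$V\to T(V)_{\rm ad}\to V((G))_{\rm ad}\to V,$$
given by $x\mapsto1\otimes x\otimes1$, by $a\otimes x\otimes b\mapsto axb$, and by taking the coefficient of $1$. Their composite is the identity. Comparing coefficients shows that $k$-independent elements of $V$ are right $D$-independent in $V((G))$, hence in $T(V)$. ∎

**Proof of Theorem B** (also in the twisted case). Theorem C bounds the Hochschild dimension by $\operatorname{cd}_kG$. By Lemma 3.1 and Theorem C, $H^i(G,V)$ is a natural summand of $HH^i(D,T(V))$. This gives the reverse inequality.

Suppose $D$ also arises from an ordered group $H$. By [Bi, Theorem 1.3], $H$ is of type $FP_n$ if and only if $\varinjlim H^i(H,V_\lambda)=0$ for all $i\le n$ and all direct systems with $\varinjlim V_\lambda=0$. Now $H^i(H,V_\lambda)$ is a natural summand of
$$HH^i(D,T_H(V_\lambda))=H^i(G,T_H(V_\lambda)_{\rm ad}),$$
and $T_H$ commutes with direct limits. So type $FP_n$ passes from $G$ to $H$.

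Finally let $G$ be an $n$-dimensional Poincaré duality group with orientation character $\chi$. Then $H$ is of type $FP$ and dimension $n$, and (5) gives
$$T_H(H^i(H,kH))\cong T_G(H^i(G,kG)).\tag{6}$$
The right side vanishes for $i\ne n$. For $i=n$ it is $D$ twisted by the automorphism extending $g\mapsto\chi(g)g$, so it has dimension one. By Lemma 3.1, $H^i(H,kH)$ vanishes for $i\ne n$ and has dimension one for $i=n$. ∎

**Proof of Theorem A(a).** Let $D=k(G)=k(H)$ with $G$ free. Then $\operatorname{cd}_kH\le1$. A torsion-free group of cohomological dimension at most one over a field is free (Stallings, Swan; see [Du]). So $H$ is free.

Applying $T_G$ and $T_H$ to the augmentation ideals shows that $\ker(D\otimes D\to D)$ is a free bimodule of rank $\operatorname{rank}G$, and also of rank $\operatorname{rank}H$. The ring $D\otimes D^{\rm op}$ maps to the division ring $k((G\times G^{\rm op}))$, so it has invariant basis number. Hence the ranks agree. ∎

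## 4. Common complements

For a field $K$ and a torsion-free abelian group $A$, write $W=K(A)^\times/K^\times$ additively and regard $A$ as a subgroup. An order on $A$ gives the lowest-exponent valuation $v_A:W\to A$, which is a retraction. In particular $A\cap(K(A_0)^\times/K^\times)=A_0$ for $A_0\le A$.

We will use the following immediate gluing principle.

> **(G)** Let $A,B,W_0\le W$. Suppose $U_0$ is a common complement of $A\cap W_0$ and $B\cap W_0$ in $W_0$. Suppose $U_1\le W$ maps isomorphically onto a common complement of the images of $A$ and $B$ in $W/W_0$. Then $U_0\oplus U_1$ is a common complement of $A$ and $B$.

### 4.1 A lemma on free modules

Let $R$ be $\mathbb Z$ or $\mathbb Z[1/p]$. Let $A,B$ be direct summands of a free $R$-module $W$. For a prime ideal $\mathfrak p$, possibly zero, let $A(\mathfrak p),B(\mathfrak p)\subseteq W(\mathfrak p)$ be the spaces obtained by tensoring with the residue field. Put
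$$a_{\mathfrak p}=\dim\frac{A(\mathfrak p)}{A(\mathfrak p)\cap B(\mathfrak p)},\qquad b_{\mathfrak p}=\dim\frac{B(\mathfrak p)}{A(\mathfrak p)\cap B(\mathfrak p)}.$$
An element of a free module is *unimodular* if it belongs to a basis. Equivalently, it is nonzero modulo every maximal ideal.

**Lemma 4.1.** *If $A,B$ have countable rank and $a_{\mathfrak p}=b_{\mathfrak p}\ge1$ for all $\mathfrak p$, then $A$ and $B$ have a common complement.*

*Proof.* Passing to a summand containing $A+B$, we may assume $W$ is countable.

Call $s\in W$ *admissible* if it is unimodular in both $W/A$ and $W/B$. Then $A$ and $B$ embed as summands of $W/Rs$, and a common complement there pulls back to one in $W$. Passing to $W/Rs$ lowers both $a_{\mathfrak p}$ and $b_{\mathfrak p}$ by one if $s\in A(\mathfrak p)+B(\mathfrak p)$. Otherwise it changes neither.

*Claim. If $a_{\mathfrak p}=b_{\mathfrak p}$ for all $\mathfrak p$, if $b_0\ge2$, and if $w$ is unimodular in $W/B$, then $w+B$ contains an admissible element.*

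Work in $W/A$, where the image $B'$ of $B$ has rank at least two. The coset $w+B'$ does not vanish modulo any maximal ideal $\mathfrak p$. If it did, then $b_{\mathfrak p}=0=a_{\mathfrak p}$ and $w\in A(\mathfrak p)=B(\mathfrak p)$, contrary to the choice of $w$.

Choose $0\ne b\in B'$. By the Chinese remainder theorem, choose $x\in w+B'$ that is nonzero modulo each of the finitely many primes dividing $b$. After adding a suitable multiple of an element of $B'$ independent of $b$, we may also assume $x$ and $b$ are independent. They then remain independent modulo all but finitely many primes. Modulo each exceptional prime, some $x+rb$ is nonzero. The Chinese remainder theorem gives $r\in R$ with $x+rb$ unimodular. This proves the claim.

Suppose $a_0=\infty$. Enumerate $W$, and apply the claim and its symmetric version alternately, passing to the quotient each time. Every nonzero element of a free module is a multiple of a unimodular one. So we can ensure that the span $U$ of all the chosen elements satisfies $A+U=W=B+U$. By construction $A\cap U=0=B\cap U$.

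Suppose $a_0=m<\infty$, and induct on $m$. The image of $A$ in $W/B$ has a basis $d_1e_1,\dots,d_me_m$, where the $e_i$ belong to a basis of $W/B$ and $d_1\mid\dots\mid d_m$. Since every $a_{\mathfrak p}\ge1$, $d_1$ is a unit.

If $m\ge2$, apply the claim to a lift of $e_m$. The number $a_{\mathfrak p}$ drops exactly when $d_m\notin\mathfrak p$, and then it drops from $m$ to $m-1\ge1$. So induction applies.

If $m=1$, there is $a\in A$ unimodular in $W/B$. By symmetry there is $b\in B$ unimodular in $W/A$. Then $a-b$ is admissible. In the quotient $a_0=b_0=0$, so the two summands coincide. ∎

**Lemma 4.2.** *Let $L=K(A)=K(B)$, where $A,B$ are free $R$-modules. If $R=\mathbb Z[1/p]$, assume $K$ is perfect of characteristic $p$. Then $A$ and $B$ have a common complement in $W=L^\times/K^\times$ that is a free $R$-module.*

*Proof.* For $R=\mathbb Z$, unique factorization shows that $W/A$ and $W/B$ are free. For $R=\mathbb Z[1/p]$, $L$ is the perfect closure of a rational function field, and the same follows by inverting $p$. So $W$ is $R$-free, with summands $A$ and $B$.

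First suppose the ranks are countable. We show that $a_{\mathfrak p}=b_{\mathfrak p}$. By symmetry it suffices to assume $a_{\mathfrak p}=r<\infty$ and prove $b_{\mathfrak p}\le r$.

Choose a summand $A_0$ of $A$ of corank $r$ with $A_0(\mathfrak p)=A(\mathfrak p)\cap B(\mathfrak p)$. For $\mathfrak p=0$, take $A\cap B$. Otherwise choose $r$ basis vectors spanning the quotient of $A(\mathfrak p)$, and correct the other basis vectors by combinations of these. The retraction $v_B$ induces the identity on $A_0(\mathfrak p)$.

Let $y_1,\dots,y_s\in B$ be independent in $B(\mathfrak p)/A_0(\mathfrak p)$. The map $A_0\oplus R^s\to B$ given by $v_B$ and the $y_i$ is injective over the residue field, hence injective. Since distinct monomials of $A_0$ have distinct values, $K(A_0)$ has value group $v_B(A_0)$. The $y_i$ are rationally independent modulo this group, so they are algebraically independent over $K(A_0)$. Thus $s\le\operatorname{trdeg}_{K(A_0)}L=r$, as required.

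If every $a_{\mathfrak p}\ge1$, apply Lemma 4.1. If some $a_{\mathfrak p}=0$, then $A_0=A$ above. So $v_B$ is injective on $A$, and $v_B(A)$ is the whole value group $B$. Then $\ker v_B$ is a common complement.

For arbitrary ranks, fix bases of $A$ and $B$. Each element of $L$ involves only finitely many elements of either basis. Closing off alternately, we write $L$ as the union of a continuous chain of fields $L_\xi=K(A_\xi)=K(B_\xi)$. Here $A_\xi,B_\xi$ are spanned by subsets of the bases, and each step adds countably many basis elements. The countable case gives a common complement in $L_{\xi+1}^\times/L_\xi^\times$. It is free, so it lifts. Apply (G) at successor steps and take unions at limits. ∎

### 4.2 Divisors in every characteristic

In characteristic zero, $W/A$ is free [LW1]. This fails in characteristic $p$, and the next lemma replaces it.

Let $k$ be algebraically closed of characteristic $p\ge0$, and let $W=k(A)^\times/k^\times$. Put $A_\infty=\bigcap_np^nA$ if $p>0$, and $A_\infty=0$ if $p=0$. Put $W_\infty=k(A_\infty)^\times/k^\times$. For $p>0$, the field $k(A_\infty)$ is perfect, and $A_\infty,W_\infty$ are $\mathbb Z[1/p]$-modules.

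**Lemma 4.3.** *The group $W/(A+W_\infty)$ is free abelian. If $p>0$, then $W_\infty=\bigcap_np^nW$, and $W_\infty/A_\infty$ is a free $\mathbb Z[1/p]$-module.*

*Proof.* Let $E\le A$ be finitely generated. Call an irreducible $\pi\in k[E]$ *essential* if its support is not contained in a coset of $A_\infty$. We first show that, for essential $\pi$, the multiplicities of its irreducible factors in $k[E']$ are bounded as $E'\supseteq E$ ranges over the finitely generated subgroups of $A$.

If $p=0$, then $k[E']$ is smooth over $k[E]$, and all multiplicities are one. Let $p>0$. Let $E''/E$ be the $p$-primary torsion subgroup of $E'/E$, of exponent $q$. Let $\rho$ be an irreducible factor of $\pi$ in $k[E'']$. Then $\rho^q\in k[E]$, and each of its irreducible factors in $k[E]$ lies in $(\rho)\cap k[E]=(\pi)$. So, up to a unit, $\pi=\rho^e$ with $e\mid q$. The support of $\pi$ then lies in a coset of $eA$, which bounds $e$. Finally $k[E']$ is smooth over $k[E'']$, so $\rho$ stays square-free in $k[E']$. This proves the bound.

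Let $X$ be the set of primes of $k[A]$ that are minimal over some essential $\pi$. If $\mathfrak q$ is minimal over $\pi$, then so is $\mathfrak q\cap k[E']$, by going down. Thus $k[A]_{\mathfrak q}$ is a directed union of discrete valuation rings in which $\pi$ has bounded order. The ramification indices stabilize. We obtain a valuation $\operatorname{ord}_{\mathfrak q}:W\to\mathbb Z$, which on $k(E')$ is the order along $\mathfrak q\cap k[E']$ for all large $E'$.

These valuations vanish on $A$. They also vanish on $W_\infty$, which is zero or $p$-divisible. Inessential irreducibles lie in $A+W_\infty$. So for fixed $f\in W$ the function $\mathfrak q\mapsto\operatorname{ord}_{\mathfrak q}f$ is bounded, by the first part of the proof.

If $f\notin A+W_\infty$, some essential $\pi$ occurs in a factorization of $f$, and $\operatorname{ord}_{\mathfrak q}f\ne0$ for $\mathfrak q$ minimal over $\pi$. Hence $W/(A+W_\infty)$ embeds in the group of bounded functions $X\to\mathbb Z$. That group is free abelian by Nöbeling's theorem [Nö]. This proves the first assertion.

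Let $p>0$. By the first assertion, an element of $\bigcap_np^nW$ has the form $a+w$ with $a\in A$ and $w\in W_\infty$. Then $a\in\bigcap_np^nW$, and applying $v_A$ gives $a\in A_\infty$. This proves the second assertion.

For the third, choose a basis $(e_i)$ of $A_\infty\otimes\mathbb Q$, and put $A'=A_\infty\cap\bigoplus\mathbb Z_{(p)}e_i$. Then $A'_\infty=0$ and $A'[1/p]=A_\infty$. So $W_\infty/A_\infty$ is obtained from the free abelian group $k(A')^\times/k^\times A'$ by inverting $p$. ∎

### 4.3 Proof of Theorem D

We may assume $k$ is algebraically closed. Indeed, $L\otimes_k\bar k=\bar k(A)=\bar k(B)$, and a common complement there meets $W$ in a common complement.

By Lemma 4.3, $W_\infty$ is the same for $A$ and $B$. Put
$$A_0=A_\infty\cap B_\infty,\qquad A_1=A\cap(B+W_\infty),\qquad B_1=B\cap(A+W_\infty).$$
Then $A_1+W_\infty=B_1+W_\infty$, so we have a tower
$$k\subseteq k(A_0)\subseteq k(A_\infty)=k(B_\infty)\subseteq k(A_1)=k(B_1)\subseteq L .$$
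We climb it using (G). The first two steps are trivial in characteristic zero.

1. In $k(A_0)^\times/k^\times$ the two subgroups coincide. Take $\ker v_{A_0}$.

2. The module $A_\infty/A_0$ embeds in $W_\infty/B_\infty$, so it is free over $\mathbb Z[1/p]$. Hence $A_\infty=A_0\oplus A'$, and likewise $B_\infty=A_0\oplus B'$, with $A',B'$ free over $\mathbb Z[1/p]$. Apply Lemma 4.2 over the perfect field $k(A_0)$. The resulting complement is free, so it lifts to the $\mathbb Z[1/p]$-module $W_\infty$.

3. In $k(A_1)^\times/k(A_\infty)^\times$ the images of $A_1$ and $B_1$ coincide. The quotient by this image is free abelian, by Lemma 4.3 applied to $A_1$. So there is a free complement, and it lifts.

4. The group $A/A_1$ embeds in $W/(B+W_\infty)$, so it is free abelian. The same holds for $B/B_1$. Split off these free groups and apply Lemma 4.2 over $k(A_1)$ with $R=\mathbb Z$. The complement is again free, so it lifts. ∎

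## 5. Proof of Theorem A(b), (c) and (d)

### 5.1 Reduction modulo the centre

Identify $D=k(G)=k(H)$. Put $A=Z(G)$, $B=Z(H)$, $\Gamma=G/A$ and $\Lambda=H/B$. The quotient of an orderable group by its centre is orderable [KK, BR]. So we may order $G$ and $H$ lexicographically, with $A$ and $B$ convex.

Then $D$ lies in $k(A)((\Gamma))\subseteq k((G))$, the series ring of the twisted group algebra $k(A)*\Gamma$. The support of a central element of $D$ is well-ordered and invariant under conjugation. A well-ordered set has no nontrivial order automorphisms, so this support lies in $A$. The same applies to $H$. Hence
$$L:=Z(D)=k(A)=k(B).$$
Thus $D$ is the Malcev–Neumann division ring of both $L*\Gamma$ and $L*\Lambda$. From now on we apply Sections 2 and 3 over the field $L$.

Taking lowest terms in $L((\Lambda))$ gives a homomorphism $\operatorname{lt}:D^\times\to L^\times H$ that is the identity on $L^\times H$. It induces $\alpha:\Gamma\to\Lambda$. Symmetrically we obtain $\beta:\Lambda\to\Gamma$.

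**Lemma 5.1.** *If $\alpha$ is bijective, then $G\cong H$.*

*Proof.* The map $\operatorname{lt}$ induces an isomorphism $L^\times G/k^\times\to L^\times H/k^\times$ that is the identity on the central subgroup $W=L^\times/k^\times$. Identify both groups with a single group $E$. Then $E=GW=HW$, with $G\cap W=A$ and $H\cap W=B$. Theorem D gives $U$ with $W=A\times U=B\times U$. Therefore $E=G\times U=H\times U$, and $G\cong E/U\cong H$. ∎

It remains to prove that $\alpha$ is bijective. We use two maps between the bar complex of $\Lambda$ with coefficients in $L$ and the Hochschild complex of $D$ over $L$. Write $a^{(h)}$ for the term of degree $h$ of $a\in L((\Lambda))$. Put
$$\iota_\Lambda[h_1|\dots|h_n]=(h_1\cdots h_n)^{-1}\otimes h_1\otimes\dots\otimes h_n,$$
$$\tau_\Lambda(a_0\otimes\dots\otimes a_n)=\sum_{h_0\cdots h_n=1}a_0^{(h_0)}\cdots a_n^{(h_n)}\,[h_1|\dots|h_n].$$
The first formula does not depend on the monomials chosen over the $h_i$. The second sum is finite by Neumann's lemma. Its coefficients lie in $L$ and are unchanged by cyclic rotation of the factors. Both maps therefore commute with the face operators.

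Define $\iota_\Gamma,\tau_\Gamma$ in the same way. Then
$$\tau_\Lambda\iota_\Lambda=1,\qquad\tau_\Gamma\iota_\Gamma=1,\qquad\tau_\Lambda\iota_\Gamma=\alpha_*,\qquad\tau_\Gamma\iota_\Lambda=\beta_*.\tag{7}$$
Indeed, if $a_0\cdots a_n=1$, then the lowest terms of the $a_i$ have product $1$, and every other choice of terms has total degree greater than $1$.

### 5.2 Locally nilpotent groups

Let $N\le G$ be the preimage of $\ker\alpha$. In degree zero, $\tau=\tau_\Lambda:D\to L$ satisfies $\tau(ab)=\tau(ba)$. For $u\in N$ we have $\tau(u)=\operatorname{lt}(u)\ne0$.

Let $g\in G$, $u\in N$ and $z=gug^{-1}u^{-1}$. Suppose $z\ne1$ and $z$ commutes with $g$. Then $y=(z-1)^{-1}u$ satisfies $gyg^{-1}-y=u$. This gives $\tau(u)=0$, a contradiction. Thus, for $u\in N$,
$$[g,[g,u]]=1\quad\Longrightarrow\quad[g,u]=1 .$$
Now let $G$ be locally nilpotent. The iterated commutators $[g,[g,\dots,[g,u]]]$ lie in $N$ and are eventually trivial. Descending induction gives $[g,u]=1$. So $N=A$, and $\alpha$ is injective.

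The terms of a nonzero element of $L*\Gamma$ now have distinct lowest degrees in $\Lambda$. So the lowest degree of the element lies in $\alpha(\Gamma)$. The ring $kG$ is a directed union of Noetherian domains, hence an Ore domain. So every element of $D^\times$ is a quotient of two such elements. Hence $\alpha(\Gamma)=\Lambda$, and Lemma 5.1 proves (b). ∎

### 5.3 Aspherical manifolds

Let $\Gamma$ be the fundamental group of a closed orientable aspherical $n$-manifold. This holds in both (c) and (d).

*Step 1: $\Lambda$ satisfies oriented duality.* By Section 3, $\Lambda$ is an $n$-dimensional Poincaré duality group over $L$. Type $FP$ descends along field extensions, so $H^n(\Lambda,L\Lambda)=L\otimes_kH^n(\Lambda,k\Lambda)$. Thus the orientation character $\chi$ takes values in $k^\times$.

By (6), $T_\Lambda(L_\chi)\cong D$ as a bimodule. It is spanned over $D$ by $\varepsilon=1\otimes1\otimes1$, and $h\varepsilon=\chi(h)\varepsilon h$ for $h\in H$. Let $\varepsilon u$ correspond to $1\in D$. Then $\chi(h)hu=uh$. Comparing lowest coefficients in $k((H))$ gives $\chi(h)=1$. So duality gives
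$$H_n(\Lambda,V)\cong V^\Lambda\quad\text{for every }L\Lambda\text{-module }V.\tag{8}$$

*Step 2: $\beta\alpha$ is an automorphism.* By Theorem C and duality for $\Gamma$,
$$HH_n(D,D)\cong H_n(\Gamma,D_{\rm ad})\cong D^\Gamma=L.$$
The spaces $H_n(\Gamma,L)$ and $H_n(\Lambda,L)$ are also one-dimensional. By (7), $\iota_\Lambda$ and $\tau_\Lambda$ are therefore mutually inverse on homology in degree $n$. Hence, on $H_n(\Gamma,L)$,
$$\beta_*\alpha_*=\tau_\Gamma\iota_\Lambda\tau_\Lambda\iota_\Gamma=1.$$
So the self-map of the manifold induced by $\beta\alpha$ has a degree $d$ whose image in $k$ is $1$.

In case (d) this means $d=1$. In case (c) the manifold has positive simplicial volume [Gro], so $|d|\le1$, and thus $d=\pm1$. A map of degree $\pm1$ is surjective on fundamental groups. The group $\Gamma$ is Hopfian, by assumption in (d) and by Sela's theorem on torsion-free hyperbolic groups [Se] in (c). So $\beta\alpha$ is an automorphism.

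*Step 3: $\alpha$ is bijective.* By Step 2, $\alpha$ is injective and $\Lambda=\ker\beta\rtimes\alpha(\Gamma)$. Shapiro's lemma and (8) give
$$0\ne H_n(\alpha(\Gamma),L)\cong L[\Lambda/\alpha(\Gamma)]^\Lambda .$$
So $\alpha(\Gamma)$ has finite index, and $\ker\beta$ is finite. Since $\Lambda$ is torsion-free, $\ker\beta=1$. Thus $\alpha$ is bijective, and Lemma 5.1 proves (c) and (d). ∎
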